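\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}

\title{Sharp convergence rates of finite difference methods\\ for the wave equation in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
High order finite difference methods for the wave equation have large truncation errors at boundaries, grid interfaces and corners. We determine how these affect the $L_2$ error, uniformly in time and in any number of space dimensions. For symmetric, energy stable schemes on Cartesian grids, we give matching upper and lower bounds for a truncation error located on a face, on an edge or at a corner. We then consider summation-by-parts methods of interior order $2p$ and boundary order $p$, with variable coefficients, on curvilinear multi-block grids. The interfaces may be conforming or use order-preserving interpolation. If the underlying elliptic problem is $H^2$ regular, the expected rate $\min(2p,p+2)$ holds for every $p\neq2$. For $p=2$ the error is $\Oh(h^4\sqrt{\log(1/h)})$, and an example with the standard fourth order operators shows that the logarithm cannot be removed. Without mixed derivatives and interpolation the rate is $\min(2p,p+5/2)$, and with standard interpolation it is $p+1$. These rates are also sharp.
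\end{abstract}

\section{Introduction}
Stable high order difference methods are usually closed at boundaries by stencils of reduced accuracy. For summation-by-parts (SBP) operators with a diagonal norm, the truncation error is $\Oh(h^{2p})$ in the interior and $\Oh(h^p)$ along boundaries. At block corners of curvilinear or non-conforming grids it can be as large as $\Oh(h^{p-1})$ or $\Oh(h^{p-2})$. The solution is more accurate than this, and the difference in order is called the gain in convergence. The rate that one hopes for is $\min(2p,p+2)$.

In one space dimension the gain has been studied extensively, starting with \cite{Gustafsson}. Sv\"ard and Nordstr\"om \cite{SN06,SN19} obtain the rate $\min(2p,p+2)$ for constant coefficients under stability and nullspace conditions. In \cite{SN21} they include interfaces and indicate an extension to several dimensions. Wang and G.~Kreiss \cite{WK} solve the boundary systems of the SBP schemes with $2p=2,4,6$ one by one, and find gains of $1/2$, $1$, $2$ and $5/2$.

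Our starting point is the two dimensional analysis of Wang, Nissen and Kreiss \cite{WNK}. They treat constant coefficients on a half strip, with data that vanish to high order at the space-time corner. Their Theorem 1 bounds the time integral of the squared error, provided that a family of one dimensional estimates holds at all frequencies. For a truncation error $\Oh(h^p)$ at a corner, they obtain the Laplace space bound $Kh^{p+3-w}\log(1/h)$ under a further assumption on eigenvectors. Here $w$ is the order of the singularity of the boundary system. (Their computation actually gives the square root of the logarithm.) The corner problem serves as a model of a non-conforming interface, which is not itself analyzed.

Stable SBP schemes on curvilinear multi-block grids are constructed in \cite{VM,AD}. At non-conforming interfaces, experiments show the rate $p+1$ with the interpolation operators of \cite{MC}, see \cite{Wang18}, and $p+2$ with the order-preserving operators of \cite{AWW}. We know of no proof of the observed rates in these settings. The closest result concerns a different method. Li, Appel\"o and Zhang \cite{LAZ} prove nodal superconvergence of spectral elements on one smoothly mapped square, with a loss of half an order for Neumann problems with mixed derivatives.

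In this paper we prove the following.
\begin{itemize}
\item The error, measured in $L_2$ and uniformly in time, is controlled from above and below by one stationary problem (Theorem \ref{thm:static}). One estimate at a single frequency therefore replaces the family of estimates in \cite[Theorem 1]{WNK}, and the data need not vanish at $t=0$.
\item On Cartesian grids we find the exact order of the error caused by a truncation error on a face, on an edge or at a corner (Theorem \ref{thm:cart}). No determinant condition, nullspace condition or eigenvector assumption is needed.
\item For SBP schemes with variable coefficients on curvilinear, possibly non-conforming, multi-block grids, we prove the rates stated in the abstract (Theorem \ref{thm:sbp}), together with matching lower bounds (Theorem \ref{thm:sharp}). In particular, the rate $\min(2p,p+2)$ is true for $p\ne2$, and fails by exactly a factor $\sqrt{\log(1/h)}$ for $p=2$.
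\end{itemize}

Several tools are borrowed. Theorem \ref{thm:static} is a form of the elliptic projection argument \cite{Dupont,Baker}. As in \cite{LAZ}, we combine it with Aubin--Nitsche duality; see \cite{DD} for an abstract version. Sorting null vectors by their growth is familiar from threshold expansions of resolvents \cite{JN}. Discrete regularity is derived from continuous regularity in the manner of \cite{Hackbusch}, using the flux form of SBP operators \cite{Fisher}. The cancellation in Lemma \ref{lem:res} is the one behind superconvergent functionals \cite{HZ11,HZ13}.

Section \ref{sec:acc} contains the general analysis and the Cartesian case, and Section \ref{sec:sbp} treats SBP methods. The lower bounds are proved in Section \ref{sec:ex}, and we conclude in Section \ref{sec:con}. The lemmas are proved in the appendices.

\section{Accuracy analysis for the wave equation in several dimensions}\label{sec:acc}
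Throughout, the grid spacing $h$ is sufficiently small and $K$ denotes constants independent of $h$. We write $X\lesssim Y$ for $X\le KY$, and $X\simeq Y$ if also $Y\lesssim X$. We put
\[
\ell_h=\sqrt{\log(1/h)},
\]
and fix a smooth function $\chi$ that equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$.

All schemes are semi-discrete and start from the exact initial data. The error $\zeta$ then satisfies
\begin{equation}\label{err}
\zeta_{tt}+A\zeta=\tau(t),\quad 0\le t\le t_f,\qquad \zeta(0)=\zeta_t(0)=0,
\end{equation}
where $\tau$ is the truncation error. We assume that $A$ is self-adjoint and non-negative in a discrete $L_2$ inner product $(\cdot,\cdot)$ with norm $\|\cdot\|$. This is the usual form of energy stability for the wave equation.

\subsection{Reduction of the error equation}
Let $R=(1+A)^{-1}$.

\begin{theorem}\label{thm:static}
If $\tau$ is continuously differentiable in $t$, then
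\begin{equation}\label{upper}
\|\zeta(t)\|\le\|R\tau(0)\|+\|R\tau(t)\|+\int_0^t\Big(\|R\tau_t(s)\|+(t-s)\|R\tau(s)\|\Big)ds .
\end{equation}
Conversely, for every $\phi\in C_0^\infty(0,t_f)$,
\begin{equation}\label{lower}
\Big\|R\int_0^{t_f}\phi\,\tau\,dt\Big\|\le\int_0^{t_f}(|\phi|+|\phi''|)\,\|\zeta\|\,dt .
\end{equation}
In particular, if $\tau=g(t)\tau_0$ with a fixed $g\not\equiv0$, then $\max_t\|\zeta(t)\|\simeq\|R\tau_0\|$.
\end{theorem}

\begin{proof}
We have $\zeta(t)=\int_0^tA^{-1/2}\sin((t-s)A^{1/2})\tau(s)\,ds$, and the operator in the integral has norm at most $t-s$. Integration by parts gives
\[
A\zeta(t)=\tau(t)-\cos(tA^{1/2})\tau(0)-\int_0^t\cos((t-s)A^{1/2})\tau_t(s)\,ds .
\]
Adding the two formulas and applying $R$ gives \eqref{upper}. By \eqref{err}, $R\int\phi\tau\,dt=\int(\phi''R+\phi AR)\zeta\,dt$. Since $R$ and $AR$ have norm at most one, \eqref{lower} follows.
\end{proof}

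We estimate $R\tau$ by means of
\begin{equation}\label{dual}
\|R\tau\|=\sup_{v\ne0}\frac{|(\tau,v)|}{\|(1+A)v\|}.
\end{equation}
All schemes below have $\|A\|\lesssim h^{-2}$, and so $\|R\tau\|\gtrsim h^2\|\tau\|$. Moreover, if $A'$ and $A''$ are commuting, self-adjoint and non-negative, then simultaneous diagonalization gives
\begin{equation}\label{commute}
\|(\gamma+A'+A'')^{-1}v\|\le\|(\gamma+A')^{-1}v\|,\qquad\gamma>0 .
\end{equation}
Combining \eqref{upper} and \eqref{commute}, we obtain the following counterpart of \cite[Theorem 1]{WNK}.

\begin{corollary}
Let $A=A_x\otimes 1+1\otimes A_y$, where $A_x$ and $A_y$ are self-adjoint and non-negative, and $y$ stands for any number of variables. Let $\tau=h^p\sum_{i<m}\mathbf e_i\otimes T_i(t)$, where $\mathbf e_i$ is the $i$th coordinate vector. If $\|h^p(1+A_x)^{-1}\mathbf e_i\|\le Kh^g$ for $i<m$, then
\[
\|\zeta(t)\|\le Kh^g\sum_{i<m}\Big(\|T_i(0)\|+\|T_i(t)\|+\int_0^t\big(\|T_i'(s)\|+(t-s)\|T_i(s)\|\big)ds\Big).
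\]
\end{corollary}

\begin{remark}\rm
A single frequency suffices even when $A_x$ is not self-adjoint. Suppose only that $\|(s^2+A_x)^{-1}\|\le K(\operatorname{Re}s)^{-2}$ for $\operatorname{Re}s\ge1$. For $\lambda\ge0$ we have $\operatorname{Re}\sqrt{s^2+\lambda}\ge\operatorname{Re}s$ by \cite[Lemma 2]{WNK}, and
\[
(s^2+\lambda+A_x)^{-1}=\big[1+(1-s^2)(s^2+\lambda+A_x)^{-1}\big]\big[1-\lambda(1+\lambda+A_x)^{-1}\big](1+A_x)^{-1}.
\]
The two brackets are bounded by $K|s|^2$ and $K$. Thus the estimate at $s=1$, $\lambda=0$ implies all the shifted estimates of \cite[Theorem 1]{WNK} for $\operatorname{Re}s\ge1$, with two time derivatives.
\end{remark}

\subsection{Null vectors of one dimensional problems}\label{sec:null}
Consider $U_{tt}=\Delta U+F$ on $[0,1]^d$, with grid points $ih$, $0\le i\le N=1/h$, in each direction. Let $A=h^{-2}(L_1+\dots+L_d)$, where the matrix $L_j$ acts in direction $j$ and includes the boundary treatment.

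\begin{assumption}\label{as:L}
Except in a fixed number of rows at each end, $-L_j/h^2$ is a standard central approximation of the second derivative. The exceptional rows of $L_j$ have fixed width and entries independent of $N$. There is a symmetric positive definite $P_j$, equal to the identity outside two corner blocks independent of $N$, such that $P_jL_j$ is symmetric positive semi-definite.
\end{assumption}

The inner product is $(u,v)=h^du^T(P_1\otimes\dots\otimes P_d)v$. The assumption holds for the SBP schemes in \cite{WNK}, also when the penalty parameter is at its stability limit.

We drop the index $j$, and use $L$ and $P$ also for the semi-infinite matrices that have only the left closure. Put $\langle\varphi,\psi\rangle=\varphi^TP\psi$, with norm $|\cdot|$. A \emph{null vector} is a solution of $L\psi=0$ on the half line with at most polynomial growth. The characteristic equation of a standard central stencil has a double root at $1$ and no other root on the unit circle \cite[Appendix E]{WNK}. Hence $\psi_i=\alpha+\beta i$ up to exponentially decaying terms. We define the \emph{weight} of $\psi$ by
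\[
\nu(\psi)=0\ \text{ if }\alpha=\beta=0,\qquad \nu(\psi)=\tfrac12\ \text{ if }\beta=0\ne\alpha,\qquad \nu(\psi)=\tfrac32\ \text{ if }\beta\ne0 .
\]

\begin{lemma}\label{lem:null}
The null vectors have a basis $\psi^0,\dots,\psi^n$, $n\ge0$, in which $\psi^0$ has positive weight and the others have weight zero. For every large fixed $m$, the sequences supported in $i<m$ have a basis $e^0,\dots,e^{m-1}$ with $\langle e^a,\psi^c\rangle=\delta_{ac}$. On the grid with $N+1$ points, let $\Pi_\epsilon$ be the spectral projection of $L$ for the interval $[0,\epsilon^2]$. Then
\begin{enumerate}
\item[(i)] $|\Pi_\epsilon e^a|\lesssim\epsilon^{\nu(\psi^a)}$ for $a\le n$, uniformly in $\epsilon\ge h$;
\item[(ii)] $|(h^2+L)^{-1}e^a|\lesssim1$ for $a>n$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{app:null}.

\subsection{Truncation errors on faces, on edges and at corners}
Let $1\le k\le d$. We consider a truncation error located near the set $x_1=\dots=x_k=0$. For $d=2$, the case $k=1$ is a side and $k=2$ is a corner. With $i=(i_1,\dots,i_k)$ and $y=(x_{k+1},\dots,x_d)$, let
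\begin{equation}\label{T}
\tau=h^pT_i(y,t),\qquad T_i=0\ \text{ if }\max_ji_j\ge m .
\end{equation}
The functions $T_i$ are independent of $h$ and not all zero, and $T_i$ and $\partial_tT_i$ are continuous.

Given null vectors $\psi_1,\dots,\psi_k$ of $L_1,\dots,L_k$, we call the function $\langle T(y,t),\psi_1\otimes\dots\otimes\psi_k\rangle$ a \emph{moment} of $T$. Its weight is $\nu(\psi_1)+\dots+\nu(\psi_k)$.

\begin{theorem}\label{thm:cart}
Let Assumption \ref{as:L} hold, and let $\tau$ be given by \eqref{T}. Let $\nu$ be the smallest weight of a moment that is not identically zero, with $\nu=\infty$ if there is none. Then
\[
\max_{0\le t\le t_f}\|\zeta(t)\|\simeq h^{p+k/2}\,\omega_\nu,\qquad
\omega_\nu=\begin{cases}h^\nu,&\nu<2,\\ h^2\sqrt{\log(1/h)},&\nu=2,\\ h^2,&\nu>2.\end{cases}
\]
\end{theorem}

For $k=1$ the only possible gains are therefore $1/2$, $1$, $2$ and $5/2$, which are the four values found in \cite{WK}. A consistent Neumann closure has the null vector $\psi_i=1$, and a Dirichlet closure that is exact for linear functions has $\psi_i=i$. Table \ref{tab} shows the result when there is no decaying null vector.

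For comparison, the corner bound of \cite{WNK} for a general $T$ is $h^{p+2}\log(1/h)$ with a Neumann condition at $x=0$, and $h^{p+3}\log(1/h)$ with a Dirichlet condition. The table shows that there is no logarithm when the two conditions are of the same type, as they are in the experiments of \cite{WNK}. At a mixed corner the gain is three up to the factor $\ell_h$, and this factor is really present.

\begin{table}[ht]
\centering
\caption{Exact order of the error caused by \eqref{T}. N: Neumann, D: Dirichlet.}\label{tab}
\begin{tabular}{lccccc}
\hline\noalign{\smallskip}
&\multicolumn{2}{c}{$k=1$}&\multicolumn{3}{c}{$k=2$}\\
&N&D&N--N&N--D&D--D\\
\noalign{\smallskip}\hline\noalign{\smallskip}
Non-zero moment&$h^{p+1}$&$h^{p+2}$&$h^{p+2}$&$h^{p+3}\ell_h$&$h^{p+3}$\\
Zero moment&$h^{p+5/2}$&$h^{p+5/2}$&$h^{p+3}$&$h^{p+3}$&$h^{p+3}$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

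\begin{proof}[Proof of Theorem \ref{thm:cart}]
Put $\mathcal L=L_1+\dots+L_k$. We may take $m$ as large as Lemma \ref{lem:null} requires.

\emph{Upper bound.} Expand $T$ in the products $e=e^{a_1}\otimes\dots\otimes e^{a_k}$. By \eqref{upper} and \eqref{commute}, a term $c(y,t)e$ contributes at most $Kh^{p+2+k/2}|(h^2+\mathcal L)^{-1}e|$ to the error. If some factor of $e$ is of type (ii) in Lemma \ref{lem:null}, the last norm is bounded, by \eqref{commute}.

Otherwise $c$ is a moment, so it either vanishes or has weight at least $\nu$. The spectral subspace of $\mathcal L$ for $[0,\epsilon^2]$ lies in the range of $\Pi_\epsilon\otimes\dots\otimes\Pi_\epsilon$. If $c\not\equiv0$, the component of $e$ in this subspace therefore has norm $\Oh(\epsilon^\nu)$ for $h\le\epsilon\lesssim1$. A dyadic decomposition of the bounded spectrum of $\mathcal L$ gives
\[
|(h^2+\mathcal L)^{-1}e|^2\lesssim\sum_{\epsilon=h,\,2h,\,4h,\dots,\ \epsilon\le K}\epsilon^{2\nu-4}\lesssim h^{-4}\omega_\nu^2 .
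\]

\emph{Lower bound.} By \eqref{lower}, it suffices to bound $\|R\bar\tau\|$ from below, where $\bar\tau=\int\phi\tau\,dt$ for a fixed $\phi$. If $\nu>2$, choose $\phi$ with $\int\phi T\,dt\not\equiv0$. Then $\|R\bar\tau\|\gtrsim h^2\|\bar\tau\|\gtrsim h^{p+2+k/2}$.

If $\nu\le2$, let $\psi_1,\dots,\psi_k$ give a moment $\mu\not\equiv0$ of weight $\nu$. Choose $\phi$ and $\varphi\in C_0^\infty((0,1)^{d-k})$ with $\bar\mu=\iint\mu\phi\varphi\,dy\,dt\ne0$. For $k=d$, omit $y$ and $\varphi$. For $h\le\epsilon\le\epsilon_0$, with $\epsilon_0$ small and fixed, define
\[
(z_\epsilon)_i=\prod_{j=1}^k\chi(\epsilon i_j)(\psi_j)_{i_j}.
\]
The $j$th factor has norm $\Oh(\epsilon^{-\nu(\psi_j)})$. Since $L_j\psi_j=0$, its image under $L_j$ is supported where $1/8\le\epsilon i_j\le1$, and has norm $\Oh(\epsilon^{2-\nu(\psi_j)})$ by Taylor expansion. Hence $|z_\epsilon|\lesssim\epsilon^{-\nu}$ and $|\mathcal Lz_\epsilon|\lesssim\epsilon^{2-\nu}$, and $\mathcal Lz_\epsilon$ is supported in the shell $1/8\le\epsilon\max_ji_j\le1$. Uniformly in $\epsilon$, and for any $z$,
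\[
(\bar\tau,z_\epsilon\otimes\varphi)=h^{p+k}(\bar\mu+o(1)),\qquad
\|(1+A)(z\otimes\varphi)\|\lesssim h^{k/2}\big(|z|+h^{-2}|\mathcal Lz|\big).
\]
For $\nu<2$, the choice $v=z_h\otimes\varphi$ in \eqref{dual} gives $\|R\bar\tau\|\gtrsim h^{p+k/2+\nu}$. For $\nu=2$, take $z=\sum_{r=0}^{J-1}z_{2^rh}$ with $2^Jh\simeq\epsilon_0$. Then $|z|\lesssim h^{-2}$, and $|\mathcal Lz|\lesssim\sqrt J$ because the shells have bounded overlap. The numerator in \eqref{dual} is of order $Jh^{p+k}$. Thus $\|R\bar\tau\|\gtrsim h^{p+2+k/2}\sqrt J$, where $J\simeq\log(1/h)$.
\end{proof}

\section{Summation-by-parts methods on multi-block grids}\label{sec:sbp}
With variable coefficients, mixed derivatives or non-conforming interfaces, $A$ can no longer be diagonalized one direction at a time. Theorem \ref{thm:static} still applies, and we estimate \eqref{dual} directly.

\subsection{The SBP operators}
On the grid $x_i=ih$, $0\le i\le N$, let $H=hP$ be diagonal and positive, and put $(u,v)_H=u^THv$. Functions are identified with their grid values, and coefficients with diagonal matrices. The operators $D\approx\partial_x$ and $D_2(c)\approx\partial_xc\,\partial_x$ satisfy
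\[
HD+D^TH=B=\operatorname{diag}(-1,0,\dots,0,1),\qquad D_2(c)=H^{-1}(-M(c)+BcS),
\]
where $S$ approximates $\partial_x$ at the two end points. Let $\delta v_i=(v_{i+1}-v_i)/h$. Orders of accuracy are meant in the sense of Taylor expansion. Thus polynomials of the corresponding degree are treated exactly when $c$ is constant, and error bounds involve finitely many derivatives of the functions concerned.

\begin{assumption}\label{as:sbp}
\begin{enumerate}
\item[(i)] $P$, $hD$, $hS$ and $hM(c)$ are given by stencils and closures of fixed size, independent of $N$. The weights $P_{ii}$ equal one in the interior and are the same at the two ends. $M(c)$ is symmetric, and its entries are linear combinations of nearby values of $c$.
\item[(ii)] $D$ and $D_2(c)$ have order $2p$ in the interior and $p\geq1$ in the closures. $S$ has order $p+1$.
\item[(iii)] $M(c)-D^THcD$ is positive semi-definite for $c\ge0$, and $v^TM(1)v\gtrsim h\sum_i|\delta v_i|^2$.
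\end{enumerate}
\end{assumption}

Apart from the last inequality, these are the defining properties of compatible SBP operators \cite{MN,Mattsson}. The last inequality excludes spurious null vectors, which can occur for special values of free parameters \cite{EW}.

\begin{remark}\rm
For the second and fourth order operators of \cite{MN}, the last inequality can be read off from $v^TMv=-\sum_{l<n}M_{ln}(v_n-v_l)^2$. In the fourth order case each nearest neighbor term has weight at least $59/(48h)$, and by the Cauchy--Schwarz inequality the other terms take away at most $19/(48h)$.

For any operator with a standard central interior stencil, the inequality holds unless a closure of $hP^{-1}M(1)$ has a decaying null vector. Indeed, $v^TM(1)v=h(\delta v)^TG\,\delta v$ with $G$ banded. On the half line, $G\ge0$ differs in finitely many entries from a Toeplitz matrix with positive symbol. It therefore has a positive lower bound unless it has a square summable null vector, which would be the difference of a decaying null vector of $M(1)$. A smooth partition of unity carries the bound over to the interval.
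\end{remark}

At a non-conforming interface, an operator $I$ interpolates from a grid with norm $H'$ to a grid with norm $H$ and comparable spacing. It is local and has bounded entries. Both $I$ and its adjoint $I^*=(H')^{-1}I^TH$ have order $2p$, except at a fixed number of points at each end. There $I^*$ has order $p$ and $I$ has order $q$, meaning that it is exact for polynomials of degree less than $q$. We consider two cases:
\begin{itemize}
\item $q=p+1$, which is order-preserving interpolation \cite{AWW}. This includes conforming interfaces, where $I$ is the identity.
\item $q=p\ge2$, which is standard interpolation \cite{MC}.
\end{itemize}

\subsection{Semi-discretization}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, consist of finitely many blocks, each a smooth diffeomorphic image of $[0,1]^d$. A face $\Gamma$ of a block is either a Dirichlet face, or a Neumann face, or coincides with a face $\Gamma'$ of another block. In the last case the two parametrizations agree up to a symmetry of the cube. In the reference coordinates of each block the equation is
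\begin{equation}\label{pde}
\rho U_{tt}=\nabla\cdot(b\nabla U)+F .
\end{equation}
The function $\rho>0$ and the symmetric positive definite matrix $b$ are smooth on each closed block and independent of $t$. With the outward normal $n$, let $W_\Gamma=n\cdot b\nabla U$. The boundary conditions are $U=g$ or $W_\Gamma=g$. At interfaces $U$ is continuous and $W_\Gamma+W_{\Gamma'}=0$. We assume that $U$ is smooth on each closed block for $0\le t\le t_f$.

\begin{assumption}\label{as:reg}
For $f\in L_2$, the weak solution of $\rho z-\nabla\cdot(b\nabla z)=f$, with the homogeneous boundary and interface conditions, satisfies $\|z\|_{H^2}\le K\|f\|_{L_2(\Omega)}$ on every block.
\end{assumption}

This is the usual hypothesis for optimal $L_2$ estimates, and it does not involve the scheme. It holds, for example, if $\Omega$ is convex or has a smooth boundary, the physical coefficients are smooth on $\overline\Omega$, and all boundary conditions are of one type \cite[Chapter 2 and Section 3.2.1]{Grisvard}. The metric coefficients may then still jump between blocks.

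Each block has its own uniform grid, with spacing comparable to $h$. A subscript $i$ on a one dimensional operator means that it acts along the grid lines in direction $i$. In the rest of this section, $(\cdot,\cdot)$ is the tensor product $H$ inner product summed over all blocks, and $(\cdot,\cdot)_\Gamma$ is the corresponding product on a face.

Let $\G$ consist of the Dirichlet faces and both sides of every interface. On a Dirichlet face put $[v]=v$ and $\theta_\Gamma=1$. On an interface face put $[v]=v-\I_\Gamma v'$ and $\theta_\Gamma=1/2$. Here $v'$ denotes the values on $\Gamma'$, and $\I_\Gamma$ is a tensor product of $d-1$ interpolation operators. On a face normal to direction $i$, the discrete flux is
\[
D_\Gamma v=n_i\Big(b_{ii}S_iv+\sum_{j\ne i}b_{ij}D_jv\Big).
\]
Define the symmetric forms
\begin{align*}
a_0(u,v)&=\sum_i\big(H_i^{-1}M_i(b_{ii})u,v\big)+\sum_{i\ne j}(b_{ij}D_ju,D_iv),\\
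a(u,v)&=a_0(u,v)+\sum_{\Gamma\in\G}\theta_\Gamma\Big(\frac\iota h([u],[v])_\Gamma-(D_\Gamma u,[v])_\Gamma-([u],D_\Gamma v)_\Gamma\Big).
\end{align*}
The scheme requires that, for all grid functions $v$,
\begin{equation}\label{scheme}
(\rho u_{tt},v)+a(u,v)=(F,v)+\sum_{\rm Neumann}(g,v)_\Gamma+\sum_{\rm Dirichlet}\Big(g,\frac\iota hv-D_\Gamma v\Big)_\Gamma .
\end{equation}
This is the weak form of the symmetric SBP scheme with simultaneous approximation terms, cf.\ \cite{VM,Wang18,AWW}. On one Cartesian block it is the scheme of \cite{WNK}.

Let $\iota_0$ be any value of the penalty parameter for which $a$ is positive semi-definite for all small $h$. Appendix \ref{app:reg} shows that such values exist. We fix any $\iota>\iota_0$. The error $\zeta=U-u$ satisfies \eqref{err} with $(\rho Au,v)=a(u,v)$. Theorem \ref{thm:static} and \eqref{dual} apply in the inner product $(\rho\,\cdot,\cdot)$, whose norm is equivalent to $\|\cdot\|$.

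\subsection{Accuracy analysis}
\begin{theorem}\label{thm:sbp}
Under Assumptions \ref{as:sbp} and \ref{as:reg}, the error of \eqref{scheme} satisfies the following bounds, uniformly for $0\le t\le t_f$.
\begin{enumerate}
\item[(a)] If all interfaces are conforming or order-preserving, then
\[
\|\zeta(t)\|\lesssim\begin{cases}h^2,&p=1,\\ h^4\sqrt{\log(1/h)},&p=2,\\ h^{p+2},&p\ge3.\end{cases}
\]
\item[(b)] With standard interpolation, $\|\zeta(t)\|\lesssim h^{p+1}$.
\item[(c)] If $b$ is diagonal and all interfaces are conforming, then $\|\zeta(t)\|\lesssim h^{\min(2p,\,p+5/2)}$.
\item[(d)] The logarithm in (a) can be omitted on a single two dimensional block with four Dirichlet sides or four Neumann sides.
\end{enumerate}
\end{theorem}

Part (c) extends the rates $2$, $4$ and $5.5$ of \cite{WK,WNK} to all orders and to variable coefficients, without solving any boundary system.

The proof uses two lemmas. Let $\|\delta v\|$ and $\|\delta^2v\|$ be the discrete $L_2$ norms of all first and all second difference quotients within the blocks, mixed ones included. Define
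\begin{align*}
\|v\|_1^2&=\|v\|^2+\|\delta v\|^2+h^{-1}\sum_{\Gamma\in\G}\|[v]\|_\Gamma^2,\\
\|v\|_2^2&=\|v\|^2+\|\delta v\|^2+\|\delta^2v\|^2+h^{-3}\sum_{\Gamma\in\G}\|[v]\|_\Gamma^2+h^{-1}\sum_{\rm Neumann}\|D_\Gamma v\|_\Gamma^2 .
\end{align*}

\begin{lemma}\label{lem:reg}
Under Assumptions \ref{as:sbp} and \ref{as:reg}, $\|v\|_2\lesssim\|(1+A)v\|$ for all grid functions $v$.
\end{lemma}

The second lemma is one dimensional. It says that the large errors in a closure are almost orthogonal to linear functions.

\begin{lemma}\label{lem:res}
Let $u$ and $c$ be smooth on $[0,1]$. Let $s=p$ and let $r$ be one of
\begin{equation}\label{res}
c(Du-u'),\qquad H^{-1}(M(c)u-Bcu')+(cu')',\qquad c(u-I^*u),
\end{equation}
or let $s=q$ and $r=c(u-Iu)$. Then, for a fixed $m$ and all $v$,
\begin{equation}\label{rep}
(r,v)_H=(\tilde r,v)_H+\sum_{\rm ends}\Big(\mu_0v_0+\mu_1\delta v_0+\sum_{l<m}\gamma_l\,\delta^2v_l\Big),
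\end{equation}
where indices are counted from the end in question, and
\[
\tilde r=\Oh(h^{2p}),\qquad\mu_0=\Oh(h^{\max(2p,s+1)}),\qquad\mu_1=\Oh(h^{\max(2p,s+2)}),\qquad\gamma_l=\Oh(h^{s+3}).
\]
If $u$ and $c$ depend smoothly on parameters, the derivatives of the coefficients with respect to these parameters satisfy the same bounds.
\end{lemma}

The lemmas are proved in Appendices \ref{app:reg} and \ref{app:res}.

\begin{proof}[Proof of Theorem \ref{thm:sbp}]
Let $E(v)=(\rho\tau,v)$. This is the left side of \eqref{scheme} minus the right side, evaluated at $u=U$. We use \eqref{pde} and the SBP identity for $D_i$, and get $E=E_1+\dots+E_5$ with
\begin{gather*}
E_1=\sum_i(r_i,v)-\sum_{i\ne j}\big((D_i-\partial_i)(b_{ij}\partial_jU),v\big),\qquad
E_2=\sum_{i\ne j}\big(b_{ij}(D_j-\partial_j)U,D_iv\big),\\
E_3=\sum_{\Gamma\in\G}\theta_\Gamma(W_\Gamma-D_\Gamma U,[v])_\Gamma,\qquad
E_4=\frac12{\sum_\Gamma}'(W_\Gamma-\I_{\Gamma'}^*W_\Gamma,v)_\Gamma,\\
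E_5=\frac12{\sum_\Gamma}'\Big([U],\frac\iota h[v]-D_\Gamma v\Big)_\Gamma .
\end{gather*}
Here $r_i$ is the second expression in \eqref{res}, taken in direction $i$ with $c=b_{ii}$ and $u=U$. The primed sums run over both sides of all interfaces. To verify the decomposition, note that
\[
E_1+E_2=a_0(U,v)+(\nabla\cdot(b\nabla U),v)-\sum_{\text{all }\Gamma}(W_\Gamma,v)_\Gamma,
\qquad E_4=\sum_{\Gamma\in\G}(W_\Gamma,v-\theta_\Gamma[v])_\Gamma,
\]
where the second identity uses $W_{\Gamma'}=-W_\Gamma$.

Differentiating $E$ in time only replaces $U$ by $U_t$. By \eqref{upper}, \eqref{dual} and Lemma \ref{lem:reg}, it therefore suffices to bound $|E(v)|$ for $\|v\|_2=1$.

Let $\Gamma$ and $\Sigma$ be any grid planes in a block, of codimension one and two, with their discrete $L_2$ norms. For $d=2$, $\Sigma$ is a point. Then
\begin{equation}\label{trace}
\|v\|_\Gamma+\|\delta v\|_\Gamma+\|v\|_\Sigma\lesssim1,\qquad\|\delta v\|_\Sigma\lesssim\ell_h,\qquad
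\|\delta^2v\|_\Gamma\lesssim h^{-1/2},\qquad\|\delta^2v\|_\Sigma\lesssim h^{-1}.
\end{equation}
The first bound follows from $\max|w|^2\lesssim h\sum(|w|^2+|\delta w|^2)$ on grid lines. The second follows from the discrete Sobolev inequality $\max|w|^2\lesssim\ell_h^2h^2\sum(|w|^2+|\delta w|^2)$ on two dimensional slices. (To prove that inequality, expand $w$ in discrete cosines and use $\sum_{0\le j,l\le N}(1+j^2+l^2)^{-1}\lesssim\log N$.) The last two bounds follow by keeping only part of a sum. Put
\[
\mathcal E_h=h^{2p}+h^{p+2}+h^{\max(2p,p+2)}\ell_h ,
\]
which is of the order claimed in (a).

\emph{The term $E_1$.} Apply \eqref{rep} on each grid line in direction $i$, and use \eqref{trace}. This gives $|E_1|\lesssim h^{2p}+h^{p+3}h^{-1/2}$.

\emph{The term $E_2$.} Apply \eqref{rep} in direction $j$, with $D_iv$ in place of $v$. The terms with $\tilde r$ and $\mu_0$ are $\Oh(h^{2p})$. The others have the form $(\mu_1,D_i\delta_jv)_\Gamma$ or $(\gamma_l,D_i\delta_j^2v)_\Gamma$, where the plane $\Gamma$ is normal to direction $j$. We sum by parts in direction $i$. This moves $D_i$ to the coefficient, without changing its order, and produces end terms on planes $\Sigma$. Therefore
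\[
|E_2|\lesssim h^{2p}+h^{\max(2p,p+2)}\big(1+\max_\Sigma\|\delta v\|_\Sigma\big)+h^{p+3}(h^{-1/2}+h^{-1})\lesssim\mathcal E_h .
\]

\emph{The term $E_3$.} We have $\|[v]\|_\Gamma\le h^{3/2}$ and $\|W_\Gamma-D_\Gamma U\|_\Gamma\lesssim h^{p+1/2}$, so $|E_3|\lesssim h^{p+2}$. If $b$ is diagonal, only $S$ enters $D_\Gamma$, and $|E_3|\lesssim h^{p+5/2}$.

\emph{The term $E_4$.} For a smooth function, the error of a tensor product interpolation is the sum of the one dimensional errors, plus $\Oh(h^{2p})$. This is because every other term in the expansion of the product contains two errors of order at least $p$. We apply \eqref{rep} along the grid lines in $\Gamma$, and \eqref{trace} gives $|E_4|\lesssim\mathcal E_h$.

\emph{The term $E_5$.} Since $\|[U]\|_\Gamma\lesssim h^{2p}+h^{q+1/2}$, the penalty part is $\Oh(h^{2p}+h^{q+1})$. In the other part, split $[U]$ into one dimensional errors as before. Apply \eqref{rep} with $s=q$ and $c=b_{ij}$ to $w=S_iv$ and to $w=D_jv$. Each such $w$ is a local combination of first differences of $v$, with weights that sum to one. Hence $\delta w$ is a bounded local combination of second differences, and \eqref{trace} gives
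\[
\|w\|_\Gamma\lesssim1,\qquad\|w\|_\Sigma\lesssim\ell_h,\qquad\|\delta w\|_\Sigma\lesssim h^{-1},\qquad\|\delta^2w\|_\Sigma\lesssim h^{-2}.
\]
It follows that $|E_5|\lesssim h^{2p}+h^{\max(2p,q+1)}\ell_h+h^{q+1}$.

These bounds prove (a) and (b). In case (c) we have $E_2=E_4=E_5=0$.

In case (d) the logarithm enters only through $E_2$, from the first differences of $v$ at the four corners. We show that these are $\Oh(1)$. With Dirichlet conditions, $\|v\|_\Gamma\le h^{3/2}$ gives $|v|\lesssim h$ on all sides, which suffices. With Neumann conditions, $\|D_\Gamma v\|_\Gamma\le h^{1/2}$ gives $|D_\Gamma v|\lesssim1$. At a corner, the two fluxes are the components of $b\,(\delta_1v,\delta_2v)^T$, up to sign and an error $\Oh(h\max|\delta^2v|)=\Oh(1)$. Since $b$ is invertible, the claim follows.
\end{proof}

\section{Examples and lower bounds}\label{sec:ex}
We now show that the boundary rates in Theorem \ref{thm:sbp} are attained. We assume that the stated orders of the closures are exact. That is, at the left end, $D$ is not exact for $x^{p+1}$, the interpolation $I$ is not exact for $x^q$, and the second expression in \eqref{res} is not zero for $c=1$ and $u=x^{p+2}$. The equation is $U_{tt}=U_{xx}+U_{yy}+F$ with Neumann conditions, and the data are computed from the given $U$. All domains are convex, so Assumption \ref{as:reg} holds.

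\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Divide a regular hexagon into three rhombi with conforming affine grids, and let $U=x^{p+1}\cos t$. For $p\ge3$ we have $\max_t\|\zeta\|\simeq h^{p+2}$. For the standard operators with $p=2$,
\[
\max_t\|\zeta\|\simeq h^4\sqrt{\log(1/h)} .
\]
\item[(b)] On two unit squares with a non-conforming interface at $x=0$, the solution $U=y^q\cos t$ gives $\max_t\|\zeta\|\gtrsim h^{q+1}$.
\item[(c)] On the unit square, with $p\ge3$, the solution $U=x^{p+2}\cos t$ gives $\max_t\|\zeta\|\simeq h^{p+5/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:sbp}. In each case $\tau=\tau_0\cos t$. By Theorem \ref{thm:static} and \eqref{dual}, $\max_t\|\zeta\|\gtrsim|E(v)|/\|(1+A)v\|$ for all $v$, where $E$ is taken at $t=0$.

(a) Let $\mathbf d_k=(\cos(2\pi k/3),\sin(2\pi k/3))$, and let $c_k$ be its first component. The blocks are $\mathbf x=\xi_1\mathbf d_k+\xi_2\mathbf d_{k+1}$, with $\xi\in[0,1]^2$ and $k=0,1,2$. In each of them $b$ is constant and $b_{12}=1/\sqrt3$.

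Near the left end, write $(D\xi^{p+1})_i-(p+1)\xi_i^p=h^p\kappa_i$. The numbers $\kappa_i$ are independent of $h$ and vanish outside the closure. Let $v$ be continuous across the interfaces and vanish near the outer boundary. Then $E_3=E_4=E_5=0$, and $E_1=0$ because $U$ has degree $p+1$. In block $k$ we have $(D_1-\partial_1)U=c_k^{p+1}h^p\kappa_i$, which is independent of $\xi_2$, and $\sum_jH_{jj}(D_2v)_{ij}=-v_{i0}$. The other mixed term is analogous. Each ray $\mathbf d_k$ belongs to two blocks, so
\begin{equation}\label{hex}
E(v)=-\frac2{\sqrt3}\,h^{p+1}\sum_{k=0}^2c_k^{p+1}\sum_iP_{ii}\kappa_i\,v(ih\mathbf d_k).
\end{equation}
For $p\ge2$, the bound on $\mu_0$ in Lemma \ref{lem:res} forces $\sum_iP_{ii}\kappa_i=0$. Hence $\kappa_i\ne0$ for some $i\ge1$. Let $v$ equal one at both copies of the point $ih\mathbf d_0$, and zero elsewhere. Then $|E(v)|\simeq h^{p+1}$ and $\|(1+A)v\|\lesssim h^{-2}\|v\|\lesssim h^{-1}$. This gives the lower bound $h^{p+2}$.

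For the standard fourth order operator \cite{MN}, $P=\operatorname{diag}(\frac{17}{48},\frac{59}{48},\frac{43}{48},\frac{49}{48},1,\dots)$, and the closure of $hD$ is
\[
\begin{pmatrix}
-24/17&59/34&-4/17&-3/34&0&0\\
-1/2&0&1/2&0&0&0\\
4/43&-59/86&0&59/86&-4/43&0\\
3/98&0&-59/98&0&32/49&-4/49
\end{pmatrix}.
\]
Thus $(P_{ii}\kappa_i)_{i=0}^3=(-43,59,-5,-11)/48$, and $\sum_iiP_{ii}\kappa_i=1/3$. Let $J$ be the largest integer with $2^Jh\le1/6$, and take
\[
v(\mathbf x)=x\sum_{r=0}^{J-1}\chi(2^r|\mathbf x|).
\]
Then $v=Jx$ for $|\mathbf x|\le3h$. Since $\sum_kc_k^4=9/8$, formula \eqref{hex} gives $E(v)=-\frac{\sqrt3}4Jh^4$.

It remains to bound $(1+A)v$. We have $|v|\lesssim1$. The Hessian of the $r$th term is $\Oh(2^r)$ and is supported where $|\mathbf x|\simeq2^{-r}$. Therefore $|\nabla^2v|\lesssim(|\mathbf x|+h)^{-1}$. The operator $A$ is local, with entries $\Oh(h^{-2})$. Away from the outer boundary it annihilates affine functions of $\mathbf x$, because $E_1,\dots,E_5$ all vanish for affine $U$. Taylor expansion now gives $|Av|\lesssim(|\mathbf x|+h)^{-1}$, and so $\|(1+A)v\|\lesssim\ell_h$. Since $J\simeq\ell_h^2$, the lower bound $h^4\ell_h$ follows.

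(b) Here $E_1=\dots=E_4=0$, because $q\le p+1$ and $W_\Gamma=0$ on the interface. At some interface point $|[U]|\simeq h^q$. On the normal grid line through that point, choose a point off the interface where the stencil of $S$ is non-zero. Let $v$ equal one there and zero elsewhere. Then $[v]=0$, $|E(v)|\simeq h\cdot h^q\cdot h^{-1}$ and $\|(1+A)v\|\lesssim h^{-1}$.

(c) Here $|\tau_0|\simeq h^p$ along an entire grid line, so $\|R\tau_0\|\gtrsim h^2\|\tau_0\|\gtrsim h^{p+5/2}$.
\end{proof}

\section{Conclusion}\label{sec:con}
For symmetric, energy stable discretizations of the wave equation, the convergence rate is determined by one stationary problem. On Cartesian grids this gives the exact gain for truncation errors on faces, on edges and at corners, in terms of the null vectors of the one dimensional closures.

For SBP methods, the errors of the closures are almost orthogonal to linear functions. Together with a discrete $H^2$ estimate, this gives sharp rates on curvilinear multi-block grids, including the non-conforming interfaces that motivated \cite{WNK}. With conforming or order-preserving interfaces the rate $\min(2p,p+2)$ holds, except that fourth order methods can lose a factor $\sqrt{\log(1/h)}$.

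The results concern smooth solutions and semi-discrete schemes. Theorem \ref{thm:sbp} relies on Assumption \ref{as:reg}, which in general fails at re-entrant corners. We have not determined the rate in that case.

\appendix
\section{Proof of Lemma \ref{lem:null}}\label{app:null}
\begin{proof}
Let the interior stencil have $2l+1$ points. Take $m>l$ so large that all rows $i\ge m-1$ of $L$ and $P$ are interior rows. We identify $\mathbb R^m$ with the sequences supported in $i<m$.

Let $X$ be the space of sequences $\varphi$ of polynomial growth with $L\varphi\in\mathbb R^m$. For $i\ge m-l$, such a sequence is an arbitrary combination of $1$, $i$ and $l-1$ decaying modes. Its first $m-l$ entries are free. Hence $\dim X=m+1$.

Let $\varphi,\psi\in X$ behave like $\alpha'+\beta'i$ and $\alpha+\beta i$. Since $PL$ is symmetric,
\begin{equation}\label{green}
\langle L\varphi,\psi\rangle-\langle\varphi,L\psi\rangle
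=\lim_{J\to\infty}\sum_{i\le J<j}L_{ij}(\varphi_j\psi_i-\varphi_i\psi_j)=\alpha'\beta-\beta'\alpha .
\end{equation}
The last step uses the consistency relation $\sum_{r\ge1}r^2L_{i,i+r}=-1$ for interior rows.

Let $\mathcal N\subset X$ be the space of null vectors, $\mathcal N_0$ the subspace of decaying ones, and $n=\dim\mathcal N_0$. For $i\ge m-1-l$, a null vector satisfies a recurrence of order $l+1$, so it is determined by its first $m$ entries. Independent null vectors therefore define independent functionals $\langle\cdot,\psi\rangle$ on $\mathbb R^m$.

By \eqref{green}, $LX$ is orthogonal to $\mathcal N_0$. Thus $\dim LX\le m-n$ and $\dim\mathcal N\ge n+1$. Also by \eqref{green}, the pairs $(\alpha,\beta)$ of any two null vectors are proportional, so $\dim\mathcal N\le n+1$. Equality follows, and $LX$ is the whole orthogonal complement of $\mathcal N_0$ in $\mathbb R^m$. The two bases in the lemma now exist by linear algebra.

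(i) Only the case $a=0$ with small $\epsilon$ needs proof. Put $\nu=\nu(\psi^0)$. Since $e^0$ is orthogonal to $\mathcal N_0$, we have $e^0=L\varphi$ with $\varphi\in X$. If $\nu=3/2$, we subtract a multiple of $\psi^0$ to make $\varphi$ bounded. Let $\varphi^\epsilon_i=\chi(\epsilon i)\varphi_i$, which is supported in $i\le N/2$. For both values of $\nu$ we have $|\varphi^\epsilon|\lesssim\epsilon^{\nu-2}$ and $|e^0-L\varphi^\epsilon|\lesssim\epsilon^\nu$. Hence
\[
|\Pi_\epsilon e^0|\le\epsilon^2|\varphi^\epsilon|+|e^0-L\varphi^\epsilon|\lesssim\epsilon^\nu .
\]

(ii) Again $e^a=L\varphi$ with $\varphi\in X$. Since $\langle e^a,\psi^0\rangle=0$, identity \eqref{green} shows that $\varphi$ decays exponentially after subtraction of a multiple of $\psi^0$. Then $|\varphi^h|\lesssim1$ and $|e^a-L\varphi^h|\lesssim h^2$, which gives the bound.
\end{proof}

\section{Proof of Lemma \ref{lem:reg}}\label{app:reg}
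We first record a consequence of Assumption \ref{as:sbp}. Put $Z(c)=M(c)-D^THcD$. For affine $u$ we have $M(1)u=Bu'=D^THu'$, so $Z(1)u=0$. For $c\ge0$ we have $0\le Z(c)\le(\max c)Z(1)$, and hence $Z(c)u=0$. By linearity in $c$,
\begin{equation}\label{affine}
M(c)u=D^THcu'\qquad\text{for all $c$ and all affine $u$.}
\end{equation}
The SBP identity also gives $(1,Dv)_H=v_N-v_0$. In particular, $\sum_iH_{ii}=1$.

\begin{proof}[Proof of Lemma \ref{lem:reg}]
\emph{Step 1: coercivity.} Let $b_*>0$ be a lower bound for the eigenvalues of $b$. Write $M(b_{ii})=D^THb_{ii}D+Z(b_{ii})$ and use $Z(b_{ii})\ge b_*Z(1)$. This gives
\[
a_0(v,v)\ge b_*\sum_i(H_i^{-1}M_i(1)v,v)\gtrsim\|\delta v\|^2 .
\]
We also have $\|D_\Gamma v\|_\Gamma\lesssim h^{-1/2}\|\delta v\|$. For a large penalty parameter $\iota_1>\iota$, Young's inequality then gives $a(v,v)\gtrsim\|v\|_1^2-\|v\|^2$. The form with parameter $\iota$ is a fixed convex combination of those with parameters $\iota_0$ and $\iota_1$. Therefore
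\begin{equation}\label{coer}
(\rho v,v)+a(v,v)\gtrsim\|v\|_1^2 .
\end{equation}

Given a grid function $u$, put $f=(1+A)u$. We shall construct a grid function $w$ such that, for all $v$,
\begin{equation}\label{goal}
\|w\|_2\lesssim\|f\|,\qquad|(\rho w,v)+a(w,v)-(\rho f,v)|\lesssim h\|f\|\|v\|_1 .
\end{equation}
With $v=w-u$, \eqref{coer} then gives $\|w-u\|_1\lesssim h\|f\|$. The lemma follows from the inverse inequality $\|w-u\|_2\lesssim h^{-1}\|w-u\|_1$.

\emph{Step 2: construction of $w$.} Divide $[0,1]$ into consecutive intervals of lengths $H_{ii}$. Their products divide each reference block into cells, one for each grid point and within $\Oh(h)$ of it. Let $\tilde v$ be the function that is constant on cells and has the values $v$. We use the same notation on faces. Let $z$ be the solution in Assumption \ref{as:reg} with right side $\widetilde{\rho f}$. Put $Y=b\nabla z$ and $Y_\Gamma=n\cdot Y$.

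For a grid point $x$, let $B_x$ be the part of its block within distance $Ch$ of $x$ in the maximum norm. The constant $C$ is large enough for all stencils. Let $\pi_x$ be the $L_2(B_x)$ projection of $z$ onto affine functions, and set $w_x=\pi_x(x)$. Let $\eta_x$ be $h^{-d/2}$ times the blockwise $H^2$ norm of $z$ over the points within distance $3Ch$ of $x$, including those across an interface. These neighborhoods have bounded overlap, so
\[
\|\eta\|\lesssim\|f\|,\qquad\|\eta\|_\Gamma\lesssim h^{-1/2}\|f\| .
\]
The Bramble--Hilbert lemma, the scaled trace inequality and the equivalence of norms on affine functions give two facts.
\begin{itemize}
\item On each cell and each cell face in $B_x$, the mean of $|z-\pi_x|+h|\nabla z-\nabla\pi_x|$ is $\Oh(h^2\eta_x)$.
\item $|\pi_x(x)|+|\nabla\pi_x|\lesssim\eta_x$, and $w=\pi_x+\Oh(h^2\eta_x)$ at the grid points in $B_x$.
\end{itemize}
Hence $|w|+|\delta w|+|\delta^2w|\lesssim\eta$. On a Dirichlet face $z=0$, so $\pi_x=\Oh(h^2\eta_x)$ on the face near $x$. On an interface the traces of $z$ agree, so the affine approximations from the two sides differ there by $\Oh(h^2\eta_x)$. Since $q\ge2$, $\I_\Gamma$ reproduces affine functions. We obtain
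\begin{equation}\label{wface}
[w]=\Oh(h^2\eta)\ \text{ for }\Gamma\in\G,\qquad D_\Gamma w=\overline Y_\Gamma+\Oh(h\eta)\ \text{ for all }\Gamma,
\end{equation}
where the bar denotes means over cell faces. On Neumann faces $Y_\Gamma=0$. The first bound in \eqref{goal} follows.

\emph{Step 3: volume terms.} Let $\sigma$ run over the faces between adjacent cells in a block. Denote by $v_\pm$ the values in the two cells, and by $\overline Y_\sigma$ the mean over $\sigma$ of the component of $Y$ pointing from $-$ to $+$. The divergence theorem on each cell gives
\begin{equation}\label{fv}
(\rho f,v)=\int\rho z\tilde v+\sum_\sigma|\sigma|\,\overline Y_\sigma(v_+-v_-)-\sum_{\text{all }\Gamma}\int_\Gamma Y_\Gamma\tilde v .
\end{equation}
The first term differs from $(\rho w,v)$ by $\Oh(h\|\eta\|\|v\|)$.

To compare the second term with $a_0(w,v)$, we write the one dimensional operators in flux form. The matrices $M=M(c)$ and $Q=HD$ have zero row sums, by \eqref{affine} and consistency. Therefore
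\begin{align*}
v^TMw&=\sum_i(v_{i+1}-v_i)\Big\{-\sum_{l\le i<n}M_{ln}(w_n-w_l)\Big\},\\
(g,Dv)_H&=\sum_i(v_{i+1}-v_i)\Big\{\sum_{l\le i<n}g_lQ_{ln}-\sum_{n\le i<l}g_lQ_{ln}\Big\}.
\end{align*}
Both braces are local. They equal one for $c=1$, $w=x$ and $g=1$, because the left sides are then $v_N-v_0$.

We apply these formulas along the grid lines in direction $j$, with $c=b_{jj}$ and $g=\sum_{l\ne j}b_{jl}D_lw$. Freeze $b$ at a grid point $x$ next to $\sigma$, and replace $w$ by $\pi_x$. This shows that the sum of the braces is
\[
(b(x)\nabla\pi_x)_j+\Oh(h\eta_x)=\overline Y_\sigma+\Oh(h\eta_x).
\]
The quadrature weight of the grid line is exactly $|\sigma|$. Hence $a_0(w,v)$ differs from the second term in \eqref{fv} by $\Oh(h\|\eta\|\|\delta v\|)$.

\emph{Step 4: face terms.} We have $\|[v]\|_\Gamma\le h^{1/2}\|v\|_1$ and $\|D_\Gamma v\|_\Gamma\lesssim h^{-1/2}\|v\|_1$. By \eqref{wface}, the terms of $a(w,v)$ that contain $[w]$ are $\Oh(h\|f\|\|v\|_1)$. With an error of the same size we may replace $D_\Gamma w$ by $\overline Y_\Gamma$. It remains to bound
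\[
\sum_{\Gamma\in\G}\int_\Gamma Y_\Gamma\big(\tilde v-\theta_\Gamma\widetilde{[v]}\big)
=\frac12{\sum_\Gamma}'\int_\Gamma Y_\Gamma\big(\widetilde{\I_\Gamma v'}-\widetilde{v'}\big),
\]
where we used $Y_{\Gamma'}=-Y_\Gamma$.

In one variable, the map $v'\mapsto\widetilde{Iv'}-\widetilde{v'}$ is local and annihilates constants. Its values have integral zero, because $I^*1=1$. Expanding $v'$ in step functions, we can write its value as $h\sum_l\delta v'_l\,\Phi_l$. Each $\Phi_l$ is bounded, is supported within $\Oh(h)$ of the $l$th grid point, and has integral zero. In $d-1$ variables we interpolate in one direction at a time, and obtain one such sum for each direction.

Since $\Phi_l$ has integral zero, we may subtract a constant from $Y_\Gamma$. Step 2 then gives $|\int_\Gamma Y_\Gamma\Phi_l|\lesssim h^{d-1}\cdot h\eta_l$. The contribution of $\Gamma$ is therefore at most
\[
Kh^2\|\delta v'\|_{\Gamma'}\|\eta\|_{\Gamma'}\lesssim h\|\delta v\|\|f\| .
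\]
This proves \eqref{goal}.
\end{proof}

\section{Proof of Lemma \ref{lem:res}}\label{app:res}
\begin{proof}
In each case $r=\Oh(h^{2p})$, except at the first and last $m$ points, where $r=\Oh(h^s)$. For the second expression in \eqref{res}, this is seen by writing it as $(cu')'-D_2(c)u+H^{-1}Bc(Su-u')$. Let $\tilde r$ be $r$ with these $2m$ entries set to zero. At each end, insert
\[
v_l=v_0+x_l\,\delta v_0+h^2\sum_{j=0}^{l-2}(l-1-j)\,\delta^2v_j .
\]
This gives \eqref{rep} with $\gamma_l=\Oh(h^{s+3})$ and $\mu_j=\sum_{l<m}H_{ll}r_lx_l^j=\Oh(h^{s+1+j})$ for $j=0,1$. Moreover, $\mu_j=(r,x^j\chi)_H+\Oh(h^{2p})$. It remains to show that
\begin{equation}\label{super}
(r,\varphi)_H=\Oh(h^{2p})
\end{equation}
for smooth $\varphi$ that are affine near both ends. We use the result of \cite{HZ13} that the diagonal norm of an SBP operator $D$ of interior order $2p$ and boundary order $p$ satisfies $(1,g)_H=\int_0^1g\,dx+\Oh(h^{2p})$ for smooth $g$.

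For the errors of $D$, $I$ and $I^*$ we prove \eqref{super} for every smooth $\varphi$, so we may absorb $c$ into $\varphi$. Split $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is a polynomial of degree less than $p$ near each end, and $\varphi_2$ vanishes to order $p$ at both ends. Then $r\varphi_2=\Oh(h^{2p})$ at every grid point. The operators $D$, $I$ and $I^*$ act on $\varphi_1$ with error $\Oh(h^{2p})$ at every grid point. Hence
\begin{align*}
(Du-u',\varphi_1)_H&=u\varphi_1\big|_0^1-(1,(u\varphi_1)')_H+\Oh(h^{2p})=\Oh(h^{2p}),\\
(u-Iu,\varphi_1)_H&=(u,\varphi_1)_H-(u,I^*\varphi_1)_{H'}=\Oh(h^{2p}),
\end{align*}
and likewise with $I$ and $I^*$ exchanged.

For the remaining expression, let $\varphi$ be affine near the ends. By \eqref{affine} and locality, $M(c)\varphi=D^THc\varphi'$ in the closures. In the interior both sides equal $-h(c\varphi')'+\Oh(h^{2p+1})$. By the symmetry of $M(c)$ and the case already proved,
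\[
\varphi^TM(c)u=(Du,c\varphi')_H+\Oh(h^{2p})=\int_0^1cu'\varphi'\,dx+\Oh(h^{2p}).
\]
Therefore
\[
(r,\varphi)_H=\int_0^1cu'\varphi'\,dx-cu'\varphi\big|_0^1+\int_0^1(cu')'\varphi\,dx+\Oh(h^{2p})=\Oh(h^{2p}).
\]
Finally, the coefficients in \eqref{rep} are bilinear in $(c,u)$, and their bounds involve finitely many derivatives of $c$ and $u$. The statement on parameters follows from the product rule.
\end{proof}

\end{document}
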